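\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\FF}{\mathcal F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\1}{\mathsf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\on}{\text{\rm\ on }}
\newcommand{\sm}{\smallsetminus}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Lawarrow}{\;\overset{\mathrm{law}}{\underset{N\to\infty}{\longrightarrow}}\;}

\begin{document}

\title[Full extremal process of 2D DGFF: a short proof]
{Full extremal process and cluster law for the two-dimensional
discrete Gaussian Free Field: a short proof}
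\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biskup and Louidor proved that the extreme local maxima of the
two-dimensional Discrete Gaussian Free Field, recorded together with the
shape of the field around them, converge to a Cox process with
independent, identically distributed marks. We give a short proof of this
theorem, and of their formula for the law of the marks, in the same
generality. Like the original proof, ours starts from the limit of the
unmarked local maxima and from the Ding-Zeitouni theorem on separation of
near-maxima. The concentric decomposition and the accompanying random-walk
estimates are replaced by one finite-dimensional inequality, which follows
from a Gaussian shift and the FKG inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The large values of the Discrete Gaussian Free Field (DGFF) in two
dimensions are by now understood in great detail. The DGFF in a finite set
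$V\subset\Z^2$ is the centered Gaussian field $h^V$, equal to zero
off~$V$, whose covariance $G^V(x,y)$ is the mean number of visits to~$y$
that simple random walk from~$x$ makes before leaving~$V$. Set
\begin{equation}
g:=\frac2\pi,\qquad \alpha:=\frac2{\sqrt g},\qquad
m_N:=2\sqrt g\,\log N-\frac34\sqrt g\,\log\log N.
\end{equation}
In a square of side~$N$, the maximum centered by~$m_N$ is tight (Bramson
and Zeitouni~\cite{BZ}) and converges in law (Bramson, Ding and
Zeitouni~\cite{BDingZ}). Ding and Zeitouni~\cite{DZ} showed that the
vertices where the field is above $m_N-O(1)$ come in clusters of bounded
diameter, separated by distances of order~$N$. Biskup and
Louidor~\cite{BL1,BL2} proved that the scaled positions and centered
heights of the cluster tops tend to
\begin{equation}
\label{E:unmarked}
\mathrm{PPP}\bigl(Z^D(\dd x)\otimes\e^{-\alpha s}\dd s\bigr),
\end{equation}
the Poisson point process with the indicated random intensity. Here $Z^D$
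is a random measure on the underlying continuum domain~$D$.

These results leave open what the clusters look like. This was settled by
Biskup and Louidor~\cite{BL3}, who showed that the clusters are
asymptotically independent samples from one law~$\nu$. That law arises by
conditioning a pinned DGFF on an event of vanishing probability, and most
of the proof in~\cite{BL3} goes into finding the asymptotics of such
probabilities. To this end the field is decomposed along concentric
annuli, compared with a random walk, and controlled by sharp estimates for
Brownian paths above curves.

The purpose of this note is to show that these asymptotics are not needed.
An elementary inequality for conditioned Gaussian vectors turns the
separation theorem of~\cite{DZ} into the existence of~$\nu$ and the
convergence of the clusters to it.

\section{Main results}

We first state the two theorems of~\cite{BL3} that we reprove. The idea of
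the proof and its relation to earlier work are discussed afterwards.

\subsection{Full extremal process}
The setting is that of~\cite{BL2,BL3}. A non-empty bounded open set
$D\subset\R^2$ belongs to the class $\mathfrak D$ if $D$ and $\partial D$
have finitely many connected components and each component of $\partial D$
has positive diameter. We approximate $D\in\mathfrak D$ by sets
$D_N\subset\Z^2$ such that, for each $\delta>0$ and all large~$N$,
\begin{equation}
\label{E:DN}
\bigl\{x\in\Z^2\colon \dist_\infty(x/N,D^{\mathrm c})>\delta\bigr\}
\subseteq D_N\subseteq
\bigl\{x\in\Z^2\colon \dist_\infty(x/N,D^{\mathrm c})>1/N\bigr\}.
\end{equation}
Write $h:=h^{D_N}$, $\Lambda_r(x):=\{y\in\Z^2\colon|y-x|\le r\}$ and
$\Lambda_r:=\Lambda_r(0)$, where $|\cdot|$ is the Euclidean norm. (The
choice of norm is immaterial; see Section~\ref{sec-final}.) The shape of
the field seen from~$x$ is
\begin{equation}
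\psi^x_z:=h_x-h_{x+z},\qquad z\in\Z^2,
\end{equation}
and $x$ is an \emph{$r$-local maximum} if $\psi^x\ge0$ on~$\Lambda_r$. The
structured extremal process is
\begin{equation}
\eta^D_{N,r}:=\sum_{x\in D_N}\1_{\{\psi^x\ge0\on\Lambda_r\}}\,
\delta_{x/N}\otimes\delta_{h_x-m_N}\otimes\delta_{\psi^x}.
\end{equation}
Its projection on the first two coordinates is denoted
by~$\wt\eta^D_{N,r}$. The convergence of $\wt\eta^D_{N,r_N}$ to
\eqref{E:unmarked}, recalled in Lemma~\ref{lem-BL}, is what
defines~$Z^D$.

We give $\R^{\Z^2}$ the product topology. Convergence in law of point
measures on $\overline D\times\R\times\R^{\Z^2}$ will mean convergence in
law of the integrals $\langle\eta,f\rangle:=\int f\,\dd\eta$ for all
bounded continuous $f(x,s,\phi)$ that vanish when $|s|$ is large. This
class contains all continuous functions with compact support.

\begin{theorem}[Full scaling limit; {\cite[Theorem~2.1]{BL3}}]
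\label{thm-main}
There is a probability measure $\nu$ on $[0,\infty)^{\Z^2}$ with the
following property. If $D\in\mathfrak D$, the sets $D_N$ obey
\eqref{E:DN}, $r_N\to\infty$ and $r_N/N\to0$, then
\begin{equation}
\eta^D_{N,r_N}\Lawarrow
\mathrm{PPP}\bigl(Z^D(\dd x)\otimes\e^{-\alpha s}\dd s\otimes\nu(\dd\phi)\bigr).
\end{equation}
In addition, $\nu$-a.s., $\phi_0=0$ and the set
$\{z\in\Z^2\colon\phi_z\le c\}$ is finite for every $c>0$.
\end{theorem}

The proof also identifies~$\nu$. Let $\fa$ be the potential kernel of
simple random walk on~$\Z^2$, and let $\nu^0$ be the law of the DGFF
pinned to zero at the origin. This is the centered Gaussian law with
covariance
\begin{equation}
\label{E:pinned}
G^{\Z^2\sm\{0\}}(y,z)=\fa(y)+\fa(z)-\fa(y-z).
\end{equation}
For finite $A\subset\Z^2$, define
\begin{equation}
\label{E:nuA}
\nu_A:=\nu^0\bigl(\phi+\alpha\fa\in\cdot\,\big|\,\phi+\alpha\fa\ge0\on A\bigr).
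\end{equation}

\begin{theorem}[Cluster law; {\cite[Theorem~2.3]{BL3}}]
\label{thm-cluster}
The measures $\nu_A$ converge weakly to $\nu$ along every sequence of
finite sets $A\uparrow\Z^2$. In particular,
$\nu=\lim_{r\to\infty}\nu_{\Lambda_r}$.
\end{theorem}

\subsection{Heuristics and outline}
Seen from a high local maximum, the field resembles $\phi+\alpha\fa$
conditioned to be non-negative in a very large ball. The problem is to
show that the distant part of this conditioning is barely felt near the
origin. We use the following identity for a Gaussian vector~$\xi$ with
covariance~$C$, valid when $C\lambda\ge0$:
\begin{equation}
\label{E:idea}
E\bigl(\e^{-\langle\lambda,\xi\rangle}\,\big|\,\xi\ge0\on A\bigr)
=E\bigl(\e^{-\langle\lambda,\xi\rangle}\bigr)\,
P\bigl(\xi\ge C\lambda\on A\,\big|\,\xi\ge0\on A\bigr).
\end{equation}
Take $\lambda\ge0$ and enlarge~$A$. By the FKG inequality this pushes the
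field up, which lowers the left-hand side. It would raise the right-hand
side, were it not for the new constraints $\xi\ge C\lambda$ at the added
vertices. For the pinned field, however, $C\lambda$ is bounded. A new
constraint can thus fail only if the field has a second nearly maximal
value at an intermediate distance, and this is what the separation theorem
excludes. Hence neither side of \eqref{E:idea} can change much.

Section~\ref{sec3} turns this into a criterion for convergence to~$\nu$ in
large balls with prescribed boundary values. In Section~\ref{sec4} we
condition the DGFF on its values at the high local maxima and outside
balls around them. This makes the clusters exactly independent, and it
remains to check the criterion for each. The results we quote are stated
in Appendix~\ref{app}.

\subsection{Connections to earlier work}
Apart from standard facts, we use two theorems: the convergence of the
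unmarked process (Lemma~\ref{lem-BL}) and the separation of near-maxima
(Lemma~\ref{lem-sep}). Both are substantial, but both predate~\cite{BL3}
and are inputs to the proof given there as well. Neither identifies the
law of a cluster or asserts that it converges. No result of~\cite{BL3} is
used.

Several ideas do come from~\cite{BL3}. The computation that produces the
drift $\alpha\fa$ is in Section~2.4 of that paper, and the stochastic
monotonicity of $\nu_{\Lambda_r}$ is noted after its Theorem~2.3.
Conditioning on the field outside balls around the local maxima, and then
averaging the test function over the cluster, is the scheme of its
Section~5.3. There the harmonic extension of the boundary values is
subtracted, which calls for a comparison of the local maxima of two
fields. We keep the boundary values and need no such comparison.

The identity \eqref{E:idea} is Tallis' formula~\cite{Tallis} for the
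moment generating function of a truncated normal law. Its combination with
the FKG inequality in Lemma~\ref{lem-key}, and the resulting construction
of~$\nu$, appear to be new. The later treatments we know of follow the
route of~\cite{BL3} through a random walk or Brownian motion; see
Biskup~\cite{Biskup}, Bertacco and Hairer~\cite{BH} for continuum fields,
and Cortines, Louidor, Ma and Svejda~\cite{CLMS} for a recent application.
That route gives more than Theorems~\ref{thm-main}
and~\ref{thm-cluster}. For instance, it yields the asymptotic probability
of the conditioning event in \eqref{E:nuA} and a local limit theorem for
the maximum, which we do not reprove.

\section{Field conditioned to stay non-negative}
\label{sec3}

Throughout, ``$\xi\not\ge k$ on $A$'' means that $\xi_z<k$ for some
$z\in A$. We write $\langle\lambda,\xi\rangle:=\sum_z\lambda_z\xi_z$, and
$\partial A$ is the outer vertex boundary of $A\subset\Z^2$.

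\subsection{A two-sided bound}
The following lemma is the heart of the proof.

\begin{lemma}
\label{lem-key}
Let $\xi$ be a non-degenerate Gaussian vector, of any mean, indexed by a
finite set~$B$. Assume that its covariance matrix $C$ has non-negative
entries and that $C^{-1}$ has non-positive off-diagonal entries. For
$A\subseteq B$, let $P_A:=P(\,\cdot\,|\,\xi\ge0\on A)$, with
expectation~$E_A$. If $\lambda\in[0,\infty)^B$ vanishes off~$A$ and
$C\lambda\le k$ on~$B$, then
\begin{equation}
\label{E:key}
0\le E_A\bigl(\e^{-\langle\lambda,\xi\rangle}\bigr)
-E_B\bigl(\e^{-\langle\lambda,\xi\rangle}\bigr)
\le E\bigl(\e^{-\langle\lambda,\xi\rangle}\bigr)\,
P_B\bigl(\xi\not\ge k\on B\sm A\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The measure $P_B$ is $P_A$ conditioned on an increasing event. By the FKG
inequality for~$P_A$ (Lemma~\ref{lem-FKG}), $P_B$ stochastically
dominates~$P_A$. This gives the left inequality.

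Set $v:=C\lambda$, so that $0\le v\le k$. Tilting the law of $\xi$ by
$\e^{-\langle\lambda,\xi\rangle}$ produces the law of $\xi-v$. Hence
\begin{equation}
E_A\bigl(\e^{-\langle\lambda,\xi\rangle}\bigr)
=E\bigl(\e^{-\langle\lambda,\xi\rangle}\bigr)\,
\frac{P(\xi\ge v\on A)}{P(\xi\ge0\on A)}
=E\bigl(\e^{-\langle\lambda,\xi\rangle}\bigr)\,P_A(\xi\ge v\on A),
\end{equation}
and the same holds with $B$ in place of~$A$. Using the domination once
more,
\begin{equation}
P_A(\xi\ge v\on A)\le P_B(\xi\ge v\on A)
\le P_B(\xi\ge v\on B)+P_B(\xi\not\ge k\on B\sm A).
\end{equation}
Multiplying by $E(\e^{-\langle\lambda,\xi\rangle})$ gives the right
inequality.
\end{proof}

\subsection{A criterion for convergence}
Given $M\ge1$ and $w\colon\partial\Lambda_M\to\R$, let $\mu$ be the
function that is harmonic on $\Lambda_M\sm\{0\}$, vanishes at the origin
and equals $w$ on~$\partial\Lambda_M$. Let $P^{M,w}$ be the law on
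$\R^{\Z^2}$ of the field $(h^{\Lambda_M\sm\{0\}}+\mu)\1_{\Lambda_M}$, and
set
\begin{equation}
Q^{M,w}:=P^{M,w}(\,\cdot\,|\,\phi\ge0\on\Lambda_M).
\end{equation}
We write $\overline w$ for the value at the origin of the harmonic
extension of $w$ to all of~$\Lambda_M$.

\begin{proposition}
\label{prop-crit}
Let $M_n\to\infty$, let $w_n\colon\partial\Lambda_{M_n}\to\R$ and put
$Q_n:=Q^{M_n,w_n}$. Suppose that:
\begin{enumerate}
\item $\overline w_n/\log M_n\to2\sqrt g$ and $\max|w_n|/M_n\to0$;
\item for each integer $k\ge1$,
\begin{equation}
\epsilon(k,r):=\limsup_{n\to\infty}\,
Q_n\bigl(\phi\not\ge k\on\Lambda_{M_n}\sm\Lambda_r\bigr)
\;\underset{r\to\infty}\longrightarrow\;0.
\end{equation}
\end{enumerate}
Then there is a probability measure $\nu$ on $[0,\infty)^{\Z^2}$ such
that, weakly, $\nu_A\to\nu$ as $A\uparrow\Z^2$ and $Q_n\to\nu$ as
$n\to\infty$. Moreover, $\nu$-a.s., $\phi_0=0$ and $\phi_z\to\infty$ as
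$|z|\to\infty$.
\end{proposition}

\begin{proof}
We begin with the unconditioned laws $P_n:=P^{M_n,w_n}$. Let $u_n$ be the
harmonic extension of $w_n$ to $\Lambda_{M_n}$ and let
$G_n:=G^{\Lambda_{M_n}}$. The mean of $P_n$ at $z\in\Lambda_{M_n}$ is
\begin{equation}
u_n(z)-u_n(0)\frac{G_n(z,0)}{G_n(0,0)}
=\bigl[u_n(z)-u_n(0)\bigr]+\overline w_n\,\frac{G_n(0,0)-G_n(z,0)}{G_n(0,0)}.
\end{equation}
By assumption~(1) and Lemma~\ref{lem-harm}, for each fixed $z$ the bracket
tends to zero and the last term tends to $\alpha\fa(z)$. By the same
lemma, the covariance $C_n:=G^{\Lambda_{M_n}\sm\{0\}}$ of~$P_n$ converges
to \eqref{E:pinned} and obeys
\begin{equation}
\label{E:Cbound}
0\le C_n(y,z)\le2\fa(z),\qquad y,z\in\Z^2.
\end{equation}
On each finite subset $S$ of $\Z^2\sm\{0\}$, the covariance
\eqref{E:pinned} dominates $G^S$ as a quadratic form (Lemma~\ref{lem-GM})
and is therefore non-degenerate. So the marginal of $P_n$ on~$S$ converges
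in total variation to that of $\phi+\alpha\fa$ under~$\nu^0$.

Next we compare Laplace transforms. For finitely supported
$\lambda\colon\Z^2\sm\{0\}\to[0,\infty)$ and a measure~$\pi$, write
$\wh\pi(\lambda):=\int\e^{-\langle\lambda,\phi\rangle}\pi(\dd\phi)$. As
the means and covariances converge,
\begin{equation}
\wh P_n(\lambda)\;\underset{n\to\infty}\longrightarrow\;
c(\lambda):=\exp\Bigl\{-\alpha\langle\lambda,\fa\rangle
+\tfrac12\bigl\langle\lambda,G^{\Z^2\sm\{0\}}\lambda\bigr\rangle\Bigr\}.
\end{equation}
Take an integer $k\ge1$ with $k\ge2\langle\lambda,\fa\rangle$, so that
$C_n\lambda\le k$ by \eqref{E:Cbound}. Take $r$ such that $\lambda$ is
supported in~$\Lambda_r$, and a finite set $A\supseteq\Lambda_r$. The
inverse of $C_n$ on $\Lambda_{M_n}\sm\{0\}$ is the identity minus the
transition matrix of the killed walk. Thus, for large~$n$,
Lemma~\ref{lem-key} applies to $P_n$ and the sets
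$A\sm\{0\}\subseteq\Lambda_{M_n}\sm\{0\}$. Letting $n\to\infty$ in
\eqref{E:key}, we get
\begin{equation}
\label{E:sandwich}
\wh\nu_A(\lambda)-c(\lambda)\,\epsilon(k,r)
\le\liminf_{n\to\infty}\wh Q_n(\lambda)
\le\limsup_{n\to\infty}\wh Q_n(\lambda)
\le\wh\nu_A(\lambda).
\end{equation}
Now let $A\uparrow\Z^2$ and then $r\to\infty$. By assumption~(2),
$\wh Q_n(\lambda)$ and $\wh\nu_A(\lambda)$ converge to a common limit
$L(\lambda)\le1$.

The same bound shows that no mass escapes to infinity. Let $\lambda\to0$
with its support in a fixed finite set. We may then use \eqref{E:sandwich}
with $k:=1$ and $A:=\Lambda_r$, which gives
$\liminf_{\lambda\to0}L(\lambda)\ge1-\epsilon(1,r)$ for all large~$r$.
Hence $L(\lambda)\to1$. By the continuity theorem for Laplace transforms,
the finite-dimensional marginals of $Q_n$ and $\nu_A$ converge weakly to
the same probability measures. These are consistent, and so they define a
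probability measure $\nu$ on $[0,\infty)^{\Z^2}$ with $\phi_0=0$ a.s. In
the product topology this means that $Q_n\to\nu$ and $\nu_A\to\nu$.

Finally, the set $\{\phi\not\ge k\on\Lambda_R\sm\Lambda_r\}$ is open, so
its $\nu$-measure is at most $\epsilon(k,r)$. Letting $R\to\infty$ and
then $r\to\infty$ shows that, $\nu$-a.s., $\phi_z<k$ for only finitely
many~$z$.
\end{proof}

\section{Limit extremal process}
\label{sec4}

We return to the DGFF $h$ in~$D_N$. Fix $t>0$ and set
\begin{equation}
M=M_N:=\lfloor N/\log N\rfloor,\qquad
\Gamma_N(t):=\{x\in D_N\colon h_x\ge m_N-t\}.
\end{equation}
We consider only $N$ so large that $m_N>t$, and we discard the null event
that $h$ takes the same value at two vertices of~$D_N$. Let $X_N$ be the
set of $M$-local maxima in $\Gamma_N(t)$, and let
\begin{equation}
Y_N:=\bigl\{x\in X_N\colon h_x\le m_N+t,\ \Lambda_M(x)\subseteq D_N\bigr\}.
\end{equation}
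To each $x\in D_N$ we attach a truncated shape, boundary values and a
random probability measure,
\begin{equation}
\phi^x:=\psi^x\1_{\Lambda_M},\qquad
w^x:=\psi^x|_{\partial\Lambda_M},\qquad
Q_x:=Q^{M,w^x}.
\end{equation}

\subsection{Conditioning on the local maxima}
We first record some crude information on~$Y_N$.

\begin{lemma}
\label{lem-typical}
The sequence $|Y_N|$ is tight and
$\liminf_{N\to\infty}P(Y_N\ne\emptyset)>0$. With probability tending to
one, $Y_N$ contains every $x\in X_N$ with $h_x\le m_N+t$, and
\begin{equation}
\label{E:slope}
\bigl|\overline w-2\sqrt g\log M\bigr|\le(\log M)^{2/3}
\quad\text{and}\quad\max|w|\le(\log M)^2
\end{equation}
hold for $w=w^x$ and all $x\in Y_N$.
\end{lemma}

\begin{proof}
Let $K_\delta:=\{y\in\overline D\colon\dist_\infty(y,D^{\mathrm c})\le\delta\}$.
By \eqref{E:DN}, for large~$N$, every $x\in D_N$ with
$\Lambda_M(x)\not\subseteq D_N$ has $x/N\in K_\delta$. The compact sets
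$K_\delta$ shrink to $\partial D$ as $\delta\downarrow0$, and
$Z^D(\partial D)=0$. So, by Lemma~\ref{lem-BL} with $r_N:=M_N$, the
probability that $X_N$ contains such an $x$ with $h_x\le m_N+t$ tends to
zero. The claims on $|Y_N|$ then follow from the same lemma and
$0<Z^D(D)<\infty$.

Now let $\Lambda_M(x)\subseteq D_N$. Then $\overline{w^x}=h_x-b_x$, where
$b_x$ is the value at~$x$ of the harmonic extension of~$h$ from
$\partial\Lambda_M(x)$. Since $D_N\subseteq\Lambda_{cN}(x)$ for some
$c=c(D)$, Lemmas~\ref{lem-GM} and~\ref{lem-harm} give
\begin{equation}
\Var(b_x)=G^{D_N}(x,x)-G^{\Lambda_M}(0,0)
\le G^{\Lambda_{cN}}(0,0)-G^{\Lambda_M}(0,0)=O(\log\log N).
\end{equation}
Likewise $\Var(h_y)=O(\log N)$ uniformly in~$y$. By the Gaussian tail
bound and a union bound over $O(N^2)$ vertices, with probability tending
to one we have $|b_x|\le\frac12(\log M)^{2/3}$ for all such~$x$ and
$|h_y|\le\frac12(\log M)^2$ for all~$y$. This implies \eqref{E:slope},
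because $h_x=2\sqrt g\log M+O(\log\log N)$ for $x\in Y_N$.
\end{proof}

The next lemma says that, off an event of small probability, the clusters
are conditionally independent with laws~$Q_x$.

\begin{lemma}
\label{lem-indep}
There are events $E_N$ with $P(E_N)\to1$ such that, for all measurable
functions $F_x\colon\R\times\R^{\Z^2}\to[0,1]$,
\begin{equation}
\label{E:indep}
E\Bigl(\1_{E_N}\prod_{x\in Y_N}F_x(h_x,\phi^x)\Bigr)
=E\Bigl(\1_{E_N}\prod_{x\in Y_N}\int F_x(h_x,\phi)\,Q_x(\dd\phi)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Call $X\subseteq D_N$ \emph{sparse} if any two of its points are more than
$3M$ apart; the empty set is allowed. For sparse~$X$, define
$U_X:=D_N\cap\bigcup_{x\in X}(\Lambda_M(x)\sm\{x\})$ and
\begin{equation}
\label{E:EX}
E_X:=\bigl\{\Gamma_N(t)\sm U_X=X\bigr\}\cap
\bigcap_{x\in X}\{\phi^x\ge0\on\Lambda_M\}.
\end{equation}
On $E_X$, all points of $X$ are $M$-local maxima in $\Gamma_N(t)$, while
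every other point of $\Gamma_N(t)$ is within distance $M$ of a higher one.
So $X_N=X$ on~$E_X$, and the events $E_X$ are disjoint. Let $E_N$ be their
union.

By Lemma~\ref{lem-sep}, with probability tending to one no two points of
$\Gamma_N(t)$ are at a distance in $(M,3M]$. Assume this. Distinct
$M$-local maxima are more than $M$ apart, so $X_N$ is sparse. Given
$y\in\Gamma_N(t)$, let $x$ maximize $h$ over $\Lambda_M(y)$. A higher
point in $\Lambda_M(x)$ would lie in $\Gamma_N(t)$ at a distance in
$(M,2M]$ from~$y$, which is excluded. Thus $x\in X_N$ and
$y\in\Lambda_M(x)$. It follows that $E_X$ occurs for $X=X_N$, and so
$P(E_N)\to1$.

Now fix a sparse $X$ and let $\FF_X:=\sigma(h_y\colon y\notin U_X)$. The
first event in \eqref{E:EX} is $\FF_X$-measurable. So are $h_x$ and $w^x$
for $x\in X$, and so is the set
\[
Y:=\{x\in X\colon h_x\le m_N+t,\ \Lambda_M(x)\subseteq D_N\},
\]
which equals $Y_N$ on~$E_X$. No edge joins two of the balls
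$\Lambda_M(x)$, $x\in X$. By the Gibbs-Markov property
(Lemma~\ref{lem-GM}) and the symmetry of the centered DGFF, the fields
$\phi^x$, $x\in X$, are therefore independent given~$\FF_X$, and $\phi^x$
has conditional law $P^{M,w^x}$ for $x\in Y$. The remaining events in
\eqref{E:EX} constrain these fields one at a time. Consequently,
\begin{equation}
E\Bigl(\1_{E_X}\prod_{x\in Y}F_x(h_x,\phi^x)\,\Big|\,\FF_X\Bigr)
=P(E_X\,|\,\FF_X)\prod_{x\in Y}\int F_x(h_x,\phi)\,Q_x(\dd\phi).
\end{equation}
Taking expectations and summing over $X$ gives \eqref{E:indep}.
\end{proof}

\subsection{Identifying the conditional laws}
We metrize $\R^{\Z^2}$ by
$d(\phi,\phi'):=\sum_z2^{-|z|}(1\wedge|\phi_z-\phi'_z|)$. Let $\rho$ be
the associated bounded-Lipschitz distance between probability measures,
which metrizes weak convergence. A maximum over the empty set is taken to
be zero.

\begin{proposition}
\label{prop-cond}
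The weak limit $\nu:=\lim_{A\uparrow\Z^2}\nu_A$ exists and has the
properties stated in Proposition~\ref{prop-crit}. Moreover,
\begin{equation}
\label{E:cond}
\max_{x\in Y_N}\rho(Q_x,\nu)\;\underset{N\to\infty}\longrightarrow\;0
\qquad\text{in probability.}
\end{equation}
\end{proposition}

\begin{proof}
Fix $\delta$ with $0<\delta<\liminf_N P(Y_N\ne\emptyset)$. For integers
$k,r\ge1$, let
\begin{equation}
q_N(k,r):=P\bigl(\exists\,x,y\in\Gamma_N(t+k)\colon r<|x-y|\le M\bigr).
\end{equation}
Lemma~\ref{lem-sep} gives $\lim_r\limsup_Nq_N(k,r)=0$. Since $q_N(k,r)$ is
non-increasing in~$r$ and vanishes for $r\ge M_N$, we can choose $R_k$ so
that $q_N(k,R_k)\le\delta4^{-k}$ for all~$N$.

Let $T_k:=\{\phi\ge k\on\Lambda_M\sm\Lambda_{R_k}\}$. If $x\in Y_N$ and
$\phi^x\notin T_k$, then $\Gamma_N(t+k)$ contains $x$ and a second point
at a distance in $(R_k,M]$ from it. Lemma~\ref{lem-indep} thus yields
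\begin{equation}
\begin{aligned}
E\Bigl(\1_{E_N}\max_{x\in Y_N}Q_x(T_k^{\mathrm c})\Bigr)
&\le E\Bigl(\1_{E_N}\Bigl[1-\prod_{x\in Y_N}Q_x(T_k)\Bigr]\Bigr)\\
&=E\Bigl(\1_{E_N}\Bigl[1-\prod_{x\in Y_N}\1_{T_k}(\phi^x)\Bigr]\Bigr)
\le\delta4^{-k}.
\end{aligned}
\end{equation}
By Markov's inequality, the probability that $E_N$ occurs and
$Q_x(T_k^{\mathrm c})>2^{-k}$ for some $k\ge1$ and $x\in Y_N$ is at most
$\sum_{k\ge1}\delta2^{-k}=\delta$.

Let $W_N$ be the deterministic set of all $w\colon\partial\Lambda_M\to\R$
that obey \eqref{E:slope} and $Q^{M,w}(T_k^{\mathrm c})\le2^{-k}$ for all
$k\ge1$. The last estimate and Lemma~\ref{lem-typical} show
\begin{equation}
\label{E:good}
\liminf_{N\to\infty}P\bigl(w^x\in W_N\text{ for all }x\in Y_N\bigr)\ge1-\delta.
\end{equation}
By our choice of~$\delta$, the set $W_N$ is then non-empty for all
large~$N$.

Every sequence $w_N\in W_N$ satisfies the assumptions of
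Proposition~\ref{prop-crit}. Indeed, (1) follows from \eqref{E:slope}, and
(2) holds because $\epsilon(k,r)\le2^{-j}$ whenever $j\ge k$ and
$r\ge R_j$. Hence $\nu$ exists and has the stated properties. As the
sequence was arbitrary, $\sup_{w\in W_N}\rho(Q^{M,w},\nu)\to0$. The
measure $\nu$ does not depend on~$\delta$, so \eqref{E:cond} follows from
\eqref{E:good} by letting $\delta\downarrow0$.
\end{proof}

\subsection{Proof of the main results}
\label{sec-final}
It remains to put the pieces together.

\begin{proof}[Proof of Theorems~\ref{thm-main} and~\ref{thm-cluster}]
Let $\nu$ be the measure from Proposition~\ref{prop-cond}. Being the limit
of the~$\nu_A$, it does not depend on $D$, $D_N$, $r_N$ or~$t$. It has the
properties claimed in both theorems, provided we show
\begin{equation}
\label{E:goal}
E\bigl(\e^{-\langle\eta^D_{N,r_N},f\rangle}\bigr)
\;\underset{N\to\infty}\longrightarrow\;
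E\Bigl(\exp\Bigl\{-\int\bigl(1-\e^{-f(x,s,\phi)}\bigr)\,
Z^D(\dd x)\,\e^{-\alpha s}\dd s\,\nu(\dd\phi)\Bigr\}\Bigr)
\end{equation}
for each bounded continuous $f\ge0$ that vanishes for large~$|s|$. Such an
$f$ is the pointwise limit, both from above and from below, of uniformly
bounded non-negative Lipschitz functions that vanish for $|s|\ge t$, with
$t$ fixed (use sup- and inf-convolutions). Both sides of \eqref{E:goal}
are monotone in~$f$, and the right-hand side is continuous under these
limits. So we may assume that $f$ is Lipschitz and vanishes for
$|s|\ge t$.

If a point of $\Gamma_N(t)$ is a local maximum for exactly one of the
radii $r_N$ and~$M$, then there is a higher point whose distance from it
lies between these radii. By Lemma~\ref{lem-sep}, the probability that
this happens anywhere tends to zero. (The same argument applies if
$r_N$-local maxima are defined using another norm.) With
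Lemma~\ref{lem-typical}, it follows that
$\langle\eta^D_{N,r_N},f\rangle=\sum_{x\in Y_N}f(x/N,h_x-m_N,\psi^x)$ with
probability tending to one. We may replace $\psi^x$ by $\phi^x$ in this
sum at a cost that vanishes in probability, because $|Y_N|$ is tight and
$d(\psi^x,\phi^x)\le\sum_{|z|>M}2^{-|z|}$.

Define $\tilde f$ by
$\e^{-\tilde f(x,s)}:=\int\e^{-f(x,s,\phi)}\nu(\dd\phi)$. This function is
non-negative and continuous, with compact support in
$\overline D\times\R$. We now have
\begin{equation}
\begin{aligned}
E\bigl(\e^{-\langle\eta^D_{N,r_N},f\rangle}\bigr)
&=E\Bigl(\1_{E_N}\prod_{x\in Y_N}\e^{-f(x/N,\,h_x-m_N,\,\phi^x)}\Bigr)+o(1)\\
&=E\Bigl(\1_{E_N}\prod_{x\in Y_N}\int\e^{-f(x/N,\,h_x-m_N,\,\phi)}\,Q_x(\dd\phi)\Bigr)+o(1)\\
&=E\Bigl(\,\prod_{x\in Y_N}\e^{-\tilde f(x/N,\,h_x-m_N)}\Bigr)+o(1)\\
&=E\bigl(\e^{-\langle\wt\eta^D_{N,M},\tilde f\rangle}\bigr)+o(1).
\end{aligned}
\end{equation}
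The second equality is Lemma~\ref{lem-indep}. For the third, the two
products lie in $[0,1]$ and differ by at most a constant times
$|Y_N|\max_{x\in Y_N}\rho(Q_x,\nu)$, which tends to zero in probability by
Proposition~\ref{prop-cond}. The fourth uses Lemma~\ref{lem-typical}
again. By Lemma~\ref{lem-BL}, the last expectation tends to
\begin{equation}
E\Bigl(\exp\Bigl\{-\int\bigl(1-\e^{-\tilde f(x,s)}\bigr)\,
Z^D(\dd x)\,\e^{-\alpha s}\dd s\Bigr\}\Bigr),
\end{equation}
and this is the right-hand side of \eqref{E:goal}.
\end{proof}

\appendix
\section{Quoted results}
\label{app}

Here we state the results from the literature that were used above.

\subsection{Extreme values}
Let $D\in\mathfrak D$ and let $D_N$ obey \eqref{E:DN}.

\begin{lemma}[Unmarked local maxima; {\cite[Theorem~2.1]{BL2}}]
\label{lem-BL}
There is a random Borel measure $Z^D$ on $\overline D$, with
$Z^D(\partial D)=0$ and $0<Z^D(D)<\infty$ a.s., such that whenever
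$r_N\to\infty$ and $r_N/N\to0$,
\begin{equation}
\wt\eta^D_{N,r_N}\Lawarrow
\mathrm{PPP}\bigl(Z^D(\dd x)\otimes\e^{-\alpha s}\dd s\bigr)
\end{equation}
in the vague topology on $\overline D\times\R$.
\end{lemma}

\begin{lemma}[Separation of near-maxima]
\label{lem-sep}
For each $t\in\R$,
\begin{equation}
\label{E:sep}
\lim_{r\to\infty}\limsup_{N\to\infty}\,
P\bigl(\exists\,x,y\in\Gamma_N(t)\colon r\le|x-y|\le N/r\bigr)=0.
\end{equation}
\end{lemma}

\begin{proof}
Ding and Zeitouni~\cite[Theorem~1.1]{DZ} prove \eqref{E:sep} for the
square of side~$N$, with the level $m_N-t$ replaced by
$E(\max h)-c\log\log r$ for an absolute constant $c>0$. As
$E(\max h)=m_N+O(1)$ by~\cite{BZ}, this gives \eqref{E:sep} for squares.

The extension to general domains is known~\cite[Proposition~3.1]{BL2}, and
we include a short argument. Choose an integer~$L$ so that each $D_N$ lies
inside a square $V$ of side~$LN$. By Lemma~\ref{lem-GM} we may write
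$h^V=h^{D_N}+\varphi$, where $\varphi$ is an independent centered Gaussian
field with covariance $G^V-G^{D_N}\ge0$. On the event in \eqref{E:sep},
select a pair $x,y$ using $h^{D_N}$ only. The Gaussians $\varphi_x$ and
$\varphi_y$ are non-negatively correlated, so both are non-negative with
probability at least~$1/4$. The probability in \eqref{E:sep} is thus at
most four times that of the same event for~$h^V$. Since $m_{LN}-m_N$ is
bounded and $N/r\le LN/r$, the claim follows from the case of squares.
\end{proof}

\subsection{Gaussian fields and harmonic functions}
The remaining facts are classical.

\begin{lemma}[Gibbs-Markov property; see \cite{Biskup}]
\label{lem-GM}
Let $U\subseteq V\subset\Z^2$ be finite. Let $\varphi$ be equal to $h^V$
off~$U$ and harmonic on~$U$. Then $h^V-\varphi$ has the law of~$h^U$ and
is independent of $\{h^V_y\colon y\notin U\}$.
\end{lemma}

\begin{lemma}[FKG inequality; \cite{FKG}, {\cite[Section~4]{KR}}]
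\label{lem-FKG}
Let $B$ be finite and let $p$ be a probability density on~$\R^B$ with
$p(\xi\vee\xi')\,p(\xi\wedge\xi')\ge p(\xi)\,p(\xi')$ for all $\xi,\xi'$.
Then any two bounded increasing functions have non-negative covariance
under~$p$.
\end{lemma}

A Gaussian density meets this condition when its inverse covariance has
non-positive off-diagonal entries. The condition is preserved under
multiplication by functions of single coordinates, such as
$\1_{\{\xi_z\ge0\}}$. It thus holds for the measures $P_A$ in
Lemma~\ref{lem-key}.

\begin{lemma}[{\cite[Sections~4.4, 4.6 and~6.3]{LL}}]
\label{lem-harm}
There are constants $c_0$ and $c$ such that:
\begin{enumerate}
\item For each fixed $z$, as $M\to\infty$,
\[
G^{\Lambda_M}(z,0)=g\log M+c_0-\fa(z)+o(1).
\]
\item $G^V(y,z)$ is non-decreasing in~$V$ and at most $G^V(z,z)$. As
$M\to\infty$, the Green function $G^{\Lambda_M\sm\{0\}}$ increases to
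\eqref{E:pinned}, and $G^{\Z^2\sm\{0\}}(z,z)=2\fa(z)$.
\item If $u$ is harmonic on $\Lambda_M$ and $|z|\le M/2$, then
\[
|u(z)-u(0)|\le c\,\frac{|z|}M\,\max_{\partial\Lambda_M}|u|.
\]
\end{enumerate}
\end{lemma}

\end{document}
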